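\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{assumption*}{Assumption}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}

\title{No universal Corson compactum or WLD space of size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space is weakly Lindel\"of determined (WLD) if its dual ball is a Corson compactum. We prove in $\ZFC$ that there is no \textit{universal} WLD space of density $\aleph_1$ and no universal Corson compactum of weight $\aleph_1$, and that there is no universal weakly compactly generated space or Eberlein compactum of size $\aleph_2$. This answers questions of Koszmider. The same holds at every uncountable cardinal $\kappa$ with $\cf([\kappa]^{\omega},\subseteq)=\kappa$.
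\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every separable Banach space is isometric to a subspace of $C[0,1]$, and every metrizable compactum is a continuous image of the Cantor set. For any class of Banach spaces or of compacta one can ask whether some member plays the same role. Beyond the separable case the answer often depends on set theory. For instance, Bell \cite{bell} showed that the existence of a universal uniform Eberlein compactum of weight $\aleph_1$ is independent of $\ZFC$. The survey \cite{koszmider} describes what is known for the standard classes. We are concerned with the following ones.

\begin{de}
A compact space is \textbf{Eberlein} if it is homeomorphic to a weakly compact subset of a Banach space. It is \textbf{Corson} if it embeds into some $\mathbb R^\Gamma$ as a set of points with countable supports. A Banach space is \textbf{weakly compactly generated} (WCG) if it has a weakly compact linearly dense subset. It is \textbf{weakly Lindel\"of determined} (WLD) if it has a linearly dense subset on which every continuous functional has countable support, or equivalently, if its dual ball is Corson in the weak$^*$ topology.
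\end{de}

\begin{de}
Let $\mathcal K$ be a class of compacta and let $\mathcal X$ be a class of Banach spaces.
\begin{enumerate}
\item $K\in\mathcal K$ is \textbf{universal} if every member of $\mathcal K$ is a continuous image of $K$. It is \textbf{weakly universal} if every member is a continuous image of a closed subspace of $K$.
\item $X\in\mathcal X$ is \textbf{universal} if every member of $\mathcal X$ is isomorphic to a subspace of $X$. It is \textbf{weakly universal} if every member is isomorphic to a subspace of a quotient of $X$.
\end{enumerate}
\end{de}

Universal objects are weakly universal, and so is a compactum that contains a copy of every member of its class.

Argyros and Benyamini \cite{ab} proved that there is no universal Eberlein compactum of weight $\kappa$, and no universal WCG space of density $\kappa$, when $\kappa^\omega=\kappa$ or $\kappa=\aleph_1$. They also proved that both exist when $\kappa$ is a strong limit of countable cofinality. Todor\v cevi\'c \cite{functor} proved that there is no weakly universal Corson compactum of weight $2^\omega$ and no universal WLD space of density $2^\omega$. Below the continuum, nonexistence of universal WLD spaces has been established in particular forcing extensions, by Brech and Koszmider \cite{bk} and by D\v zamonja \cite{dzamonja}. Koszmider asked whether there can be a universal WLD space of a density other than $2^\omega$, in particular of density $\aleph_1$ \cite[Section 5]{koszmider}. He also asked whether there can be a universal Eberlein compactum of weight $\aleph_2$ or a universal WCG space of density $\aleph_2$ \cite[Question 5.9]{koszmider}. To our knowledge these questions have remained open.

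We show that at $\aleph_1$ and $\aleph_2$ the answers are negative. In fact, the arguments apply to every uncountable cardinal $\kappa$ with the following property:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{there is a family of $\kappa$ countable sets such that}\\
\text{every countable subset of $\kappa$ is contained in one of them.}
\end{gathered}
\end{equation}
Property \eqref{star} holds if $\kappa=\aleph_1$ or $\kappa^\omega=\kappa$, and it passes from $\kappa$ to $\kappa^+$. So it holds for every $\aleph_n$ with $1\leq n<\omega$, whatever the value of the continuum. If $0^\#$ does not exist, then by the covering lemma it holds for every $\kappa$ of uncountable cofinality. For $\kappa$ as in \eqref{star}, and for spaces of weight or density at most $\kappa$, we prove:
\begin{enumerate}
\item a Banach space that contains all WLD spaces contains $\ell_1(\omega_1)$;
\item a compactum whose closed subspaces map onto all Corson compacta maps onto $[0,1]^{\omega_1}$;
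\item a compactum whose closed subspaces map onto all Eberlein compacta is not Eberlein, nor even quasi Radon--Nikod\'ym.
\end{enumerate}
The full statements are in Section \ref{sec:conclusion}.

Set-theoretic notation is that of \cite{jech}. Compact spaces are Hausdorff and Banach spaces are real. For the classes of spaces, and the inclusions between them, we refer to \cite[Section 3]{koszmider}. We identify a function with its graph.

\subsection{Trees and partial embeddings}

Todor\v cevi\'c's theorem descends from Kurepa's $\sigma$-functor \cite{kurepa}. Given an object without long chains, one forms the tree of all its countable chains. An embedding of this tree back into the object could be iterated $\omega_1$ times, and would produce a long chain. The tree has a node for each countable chain, so the method requires $\kappa^\omega=\kappa$.

This is a real limitation of trees. Building on \cite{bkmv}, Kivim\"aki \cite{kivimaki} recently showed, from a weakly compact cardinal, that there can be a tree of size $\aleph_1$ without uncountable branches that contains a copy of every such tree. In her model, all the Corson compacta formed by the chains of these trees embed into a single one. A $\ZFC$ proof at $\aleph_1$ therefore has to use other objects.

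Ours resemble objects in her proof. The conditions of her forcing are finite partial embeddings, controlled by a finite $\in$-chain of small models. A node of her target tree comes with an $\omega$-sequence of lower nodes, and with a label which places its preimage in a model that the node itself lies outside of. In this way finite pieces of an embedding are organized along a chain of models, and no node has to list a countable piece of the embedding.

We use a similar arrangement, but we do not force with it. Our conditions are finite partial embeddings whose pairs are separated by a chain of countable sets, and our vertices carry enumerations and labels. The main step is to make the domain of the embeddings out of the poset of conditions itself. We will see that this poset has no uncountable centered subset, whereas a total embedding would produce one. Since a vertex only has to cover the earlier pairs, and need not list them exactly, \eqref{star} takes the place of $\kappa^\omega=\kappa$.

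\subsection{Preliminaries}

We first translate the problems into statements about families of finite sets. The material of this subsection is essentially known. The spaces $K_\FF$ below are Talagrand's adequate compacta \cite{talagrand}. For the spaces $Y_\FF$, and their connection with measures, see \cite{am,amn} and the recent paper \cite{bmr}.

\begin{de}
A \textbf{complex} on a set $V$ is a family $\FF$ of finite subsets of $V$ that is closed under subsets and contains $\emptyset$ and all singletons. Its members are called \textbf{faces}. A \textbf{clique} is a set $C\subseteq V$ all of whose finite subsets are faces.

Let $\HH$ be a complex on $W$. A function $f$ from a subset of $V$ to $W$ is a \textbf{partial homomorphism} from $\FF$ to $\HH$ if for every face $A\subseteq\dom(f)$, the function $f$ is injective on $A$ and $f[A]\in\HH$. It is a \textbf{homomorphism} if $\dom(f)=V$.
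\end{de}

A partial homomorphism maps each clique in its domain injectively onto a clique.

The cliques of $\FF$ form a closed subspace $K_\FF$ of $2^V$. We write $[v]$ for the clopen set $\{C\in K_\FF:v\in C\}$ and $\chi_v$ for its characteristic function. The Banach space $Y_\FF$ is the completion of $c_{00}(V)$ under the norm
\[
\|y\|=\sup_{A\in\FF}\sum_{v\in A}|y(v)|.
\]
The unit vectors $u_v$ form a $1$-unconditional basis. For $y\in c_{00}(V)$, the maximum of $\sum_vy(v)\chi_v$ on $K_\FF$ is $\|y^+\|$. Hence $u_v\mapsto\chi_v$ defines an isomorphic embedding of $Y_\FF$ into $C(K_\FF)$.

\begin{de}
A complex $\FF$ is
\begin{enumerate}
\item \textbf{compact} if all its cliques are finite,
\item \textbf{Corson} if all its cliques are countable,
\item \textbf{tame} if for every Radon probability measure $\mu$ on $K_\FF$ there are only countably many $v$ with $\mu([v])>0$.
\end{enumerate}
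\end{de}

If $\FF$ is Corson, then so is $K_\FF$. If $\FF$ is compact, then $K_\FF$ is a weakly compact subset of $c_0(V)$, so it is Eberlein. A compactum has \textbf{property (M)} if all its Radon measures have separable supports.

\begin{lem}\label{lem:tame}
If $\FF$ is tame, then $K_\FF$ is a Corson compactum with property (M) and $Y_\FF$ is WLD.
\end{lem}
\begin{proof}
Applying tameness to Dirac measures shows that $\FF$ is Corson. If $\mu$ is a Radon probability measure, then every clique in its support is contained in the countable set $\{v:\mu([v])>0\}$. So the support is metrizable.

Let $\varphi\in Y_\FF^*$ have norm at most $1$. The functions $\chi_v$ are linearly independent, so we can define a linear functional $\psi$ on their span by $\psi(\chi_v)=|\varphi(u_v)|$. For $h=\sum_vy(v)\chi_v$, unconditionality gives
\[
\psi(h)\leq\sum_vy^+(v)|\varphi(u_v)|\leq\|y^+\|=\max h.
\]
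By the Hahn--Banach theorem, $\psi$ extends to $C(K_\FF)$ with $\psi(h)\leq\max h$ for all $h$. The extension is positive and maps $1$ to $1$. It is therefore given by a Radon probability measure $\mu$, and $\mu([v])=|\varphi(u_v)|$. Thus $\varphi(u_v)\neq0$ for only countably many $v$.
\end{proof}

The next lemma is a case of a theorem of Argyros and Kalamidas \cite{ak}. We include the short proof.

\begin{lem}\label{lem:linked}
Let $B_\xi$, $\xi<\omega_1$, be sets of positive measure in a probability space, and let $1\leq r<\omega$. There is an uncountable $I\subseteq\omega_1$ such that any $r$ of the sets $B_\xi$, $\xi\in I$, have a common point.
\end{lem}
\begin{proof}
We may assume that all the sets have measure at least $\varepsilon>0$. Choose $0<\eta<\varepsilon/2$ with $r\eta<(\varepsilon/2)^r$. Let $\Sigma_\xi$ be the $\sigma$-algebra generated by the sets $B_\zeta$, $\zeta<\xi$, and let $g_\xi$ be the conditional expectation of $1_{B_\xi}$ with respect to $\Sigma_\xi$. For limit $\xi$, choose $h_\xi$ with $\|g_\xi-h_\xi\|_1<\eta$ that has rational values in $[0,1]$ and is measurable with respect to finitely many of the $B_\zeta$, $\zeta<\xi$. By pressing down, $h_\xi$ is the same function $h$ for all $\xi$ in an uncountable set $I$.

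Let $\xi_1<\dots<\xi_r$ be in $I$, and for $j\leq r$ put
\[
t_j:=\int1_{B_{\xi_1}}\cdots1_{B_{\xi_j}}\,h^{r-j}.
\]
For $j\geq1$, the function $1_{B_{\xi_1}}\cdots1_{B_{\xi_{j-1}}}h^{r-j}$ is $\Sigma_{\xi_j}$-measurable with values in $[0,1]$. Hence $|t_j-t_{j-1}|\leq\eta$. Since $t_0\geq(\int h)^r\geq(\varepsilon/2)^r$, we get $t_r>0$.
\end{proof}

A compactum $K$ is \textbf{quasi Radon--Nikod\'ym} \cite{arvanitakis} if there is a symmetric lower semicontinuous function $d:K^2\to[0,\infty)$, vanishing exactly on the diagonal, such that every nonempty closed set has nonempty relatively open subsets of arbitrarily small $d$-diameter. Eberlein compacta are Radon--Nikod\'ym, and Radon--Nikod\'ym compacta are quasi Radon--Nikod\'ym.

\begin{lem}\label{lem:HK}
Let $\kappa$ be infinite and let $K$ be a compactum of weight at most $\kappa$ with at least two points. There is a complex $\HH_K$ on a nonempty set $W$ of size at most $\kappa$ such that:
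\begin{enumerate}
\item if $K_\FF$ is a continuous image of a closed subspace of $K$, then there is a homomorphism from $\FF$ to $\HH_K$;
\item if $K$ does not map onto $[0,1]^{\omega_1}$, then $\HH_K$ is Corson;
\item if $K$ is quasi Radon--Nikod\'ym, then $W$ is a countable union of sets that contain no infinite clique.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a base of size at most $\kappa$ that is closed under finite unions. Let $W$ consist of the pairs $w=(E^0_w,E^1_w)$ of disjoint nonempty sets that are closures of members of the base. A finite $A\subseteq W$ is a face if it is independent, that is, if $\bigcap_{w\in A}E^{\sigma(w)}_w\neq\emptyset$ for every $\sigma\in2^A$. For a clique $I$, put $K_I:=\bigcap_{w\in I}(E^0_w\cup E^1_w)$. The natural map $\pi_I:K_I\to2^I$ is continuous, and it is onto by compactness.

(1) Let $\pi$ map a closed subspace of $K$ onto $K_\FF$. For each vertex $v$ choose $f(v)\in W$ whose first set contains $\pi^{-1}(K_\FF-[v])$ and whose second set contains $\pi^{-1}([v])$. If $A$ is a face, then every subset of $A$ is a point of $K_\FF$. So the pairs $f(v)$, $v\in A$, are distinct and independent.

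(2) If $I$ is a clique of size $\aleph_1$, then $K_I$ maps onto $2^I$, and hence onto $[0,1]^{\omega_1}$. By Tietze's theorem so does $K$.

(3) The function $d$ attains a positive minimum on each $E^0_w\times E^1_w$. Let $W_m$ be the set of those $w$ for which this minimum is at least $1/m$. Suppose that $I\subseteq W_m$ is an infinite clique, and take a minimal closed $L\subseteq K_I$ with $\pi_I[L]=2^I$. If $U\subseteq L$ is nonempty and relatively open, then $\pi_I[L-U]$ misses a nonempty basic clopen set. That set does not depend on some coordinate $w\in I$, so $U$ meets both $E^0_w$ and $E^1_w$. Thus every such $U$ has diameter at least $1/m$, a contradiction.
\end{proof}

\begin{lem}\label{lem:HX}
Let $X\neq\{0\}$ be a Banach space, let $D$ be dense in $X$, and put $W:=\{x\in D:\|x\|\geq1/2\}$. Let $\HH_X$ be the complex of all finite $A\subseteq W$ such that
\[
\Big\|\sum_{x\in A}\lambda_xx\Big\|\geq\frac12\sum_{x\in A}|\lambda_x|\quad\text{for all scalars }\lambda_x.
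\]
\begin{enumerate}
\item If $Y_\FF$ is isomorphic to a subspace of $X$, then there is a homomorphism from $\FF$ to $\HH_X$.
\item If $X$ has no subspace isomorphic to $\ell_1(\omega_1)$, then $\HH_X$ is Corson.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), scale the embedding $T$ so that $\|Ty\|\geq\|y\|$, and choose $f(v)\in D$ with $\|f(v)-Tu_v\|\leq1/2$. If $A$ is a face, then $\|\sum_{v\in A}\lambda_vf(v)\|\geq\frac12\sum_{v\in A}|\lambda_v|$. This shows both that $f$ is injective on $A$ and that $f[A]\in\HH_X$. For (2), an uncountable clique has a bounded subset of size $\aleph_1$, and this subset is equivalent to the basis of $\ell_1(\omega_1)$.
\end{proof}

Finally, we need a coloring.

\begin{lem}\label{lem:coloring}
There is $c:[\omega_1]^2\to\omega$ such that for every uncountable $I\subseteq\omega_1$ and every $n<\omega$ there is an infinite $J\subseteq I$ on whose pairs $c$ has the constant value $n$.
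\end{lem}
\begin{proof}
By Todor\v cevi\'c's theorem \cite{pairs}, there is $c:[\omega_1]^2\to\omega$ that takes every value on the pairs of every uncountable set. Apply the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$ to the partition of $[I]^2$ according to whether $c$ equals $n$.
\end{proof}

\section{The complex}\label{sec:complex}

This section sets up a vertex set $V$, and a way of turning a complex on $V\times W$ into a complex on $V$. All three of our arguments use it.

\begin{assumption*}
From now on, $\kappa$ is an uncountable cardinal satisfying \eqref{star}. In this section, $W$ and $\Lambda$ are nonempty sets of size at most $\kappa$. The elements of $\Lambda$ are called labels.
\end{assumption*}

\subsection{Vertices and side conditions}

\begin{de}
We define $\CC_\alpha$ and $V_\alpha$ by recursion on $\alpha<\omega_1$. Let $\CC_\alpha$ be a family of at most $\kappa$ countable subsets of $\big(\bigcup_{\beta<\alpha}V_\beta\big)\times W$ such that every countable subset of this product is contained in one of them. Put
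\[
V_\alpha:=\{\alpha\}\times\CC_\alpha\times\Lambda,\qquad V:=\bigcup_{\alpha<\omega_1}V_\alpha.
\]
A vertex $v=(\alpha,M,\lambda)$ has \textbf{height} $\height(v):=\alpha$, \textbf{side condition} $M_v:=M$ and \textbf{label} $\lambda$. The elements $(v,w)$ of $V\times W$ are called \textbf{pairs}, and the height of a pair is the height of its vertex.
\end{de}

By \eqref{star} the recursion can be carried out, and $|V|\leq\kappa$. Note that $\CC_0=\{\emptyset\}$, and that all pairs in $M_v$ have height less than $\height(v)$.

\begin{notation}
For each $M\in\bigcup_\alpha\CC_\alpha$, fix a map $e_M$ from the positive integers onto the set of finite subsets of $M$. We write $e_v$ for $e_{M_v}$.
\end{notation}

\begin{de}
A set $P$ of pairs is a \textbf{chain} if for any two distinct $(v,w),(v',w')\in P$, either $(v,w)\in M_{v'}$ or $(v',w')\in M_v$.
\end{de}

Distinct pairs of a chain have distinct heights, and the lower pair belongs to the side condition of the higher one. In particular, a chain is a partial function from $V$ to $W$, and an uncountable chain has order type $\omega_1$ when ordered by height.

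\begin{lem}\label{lem:chains}
Let $f:V\to W$, and let $\ell$ assign a label to each $(\alpha,M)$ with $M\in\CC_\alpha$. There is an uncountable chain $P\subseteq f$ all of whose vertices have the form $(\alpha,M,\ell(\alpha,M))$.
\end{lem}
\begin{proof}
Given $v_\beta\in V_\beta$ for $\beta<\alpha$, choose $M\in\CC_\alpha$ containing all the pairs $(v_\beta,f(v_\beta))$, and let $v_\alpha:=(\alpha,M,\ell(\alpha,M))$. Take $P:=\{(v_\alpha,f(v_\alpha)):\alpha<\omega_1\}$.
\end{proof}

\subsection{Adding faces}

\begin{notation}
Fix distinct $z_\alpha\in2^\omega$ for $\alpha<\omega_1$. Suppose that $A\subseteq V$ has at least two elements and that they have distinct heights. We write $\Delta(A)$ for the largest $m$ such that the sequences $z_{\height(v)}\rest m$, $v\in A$, are all equal.
\end{notation}

\begin{de}\label{de:star}
An integer $n\geq1$ \textbf{decodes} a set $A\subseteq V$ if the sets $e_v(n)$, $v\in A$, are distinct singletons. In this case we put $A^{(n)}:=\bigcup_{v\in A}e_v(n)$.

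Let $\AA$ be a family of finite sets of pairs, and let $A\subseteq V$ be finite with at least two elements. We say that $n$ is a \textbf{witness} for $A$ if
\begin{enumerate}
\item the elements of $A$ have distinct heights and $1\leq n\leq\Delta(A)$,
\item $n$ decodes $A$ and $A^{(n)}\in\AA$.
\end{enumerate}
The family $\AA^*$ consists of the finite subsets of $V$ that have a witness or have at most one element.
\end{de}

Bounding $n$ by $\Delta(A)$ is a familiar way of taking a countable union of complexes without creating new cliques; compare the Schreier families and their uncountable versions in \cite{lt}.

If $\AA$ is a complex, then a witness for $A$ is a witness for every subset of $A$ with at least two elements, so $\AA^*$ is a complex. Whether $A\in\AA^*$ depends only on those members of $\AA$ whose pairs all have height less than $\max_{v\in A}\height(v)$. This will allow us to define $\AA$ in terms of $\AA^*$.

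\begin{lem}[Decoding Lemma]\label{lem:decoding}
Let $\AA$ be a complex on $V\times W$, and let $C$ be a clique of $\AA^*$ with at least two elements. There is a single $n$ that is a witness for all finite subsets of $C$ with at least two elements. Consequently, $C^{(n)}$ is a clique of $\AA$ of the same cardinality as $C$.
\end{lem}
\begin{proof}
Fix $B\subseteq C$ with two elements. Suppose that for each $1\leq n\leq\Delta(B)$ there is a finite $A_n\subseteq C$, with at least two elements, for which $n$ is not a witness. The union of $B$ and these finitely many sets is a face. Its witness $n$ satisfies $n\leq\Delta(B)$ and is a witness for $A_n$, a contradiction.
\end{proof}

The next lemma goes in the other direction. Its point is that the faces it produces lie inside the domain of the given chain.

\begin{lem}[Shift Lemma]\label{lem:shift}
Let $\AA$ be a complex on $V\times W$. Let $P$ be an uncountable chain, enumerated by increasing height as $p_\xi=(v_\xi,w_\xi)$, $\xi<\omega_1$. There is an uncountable $I\subseteq\omega_1$ such that for all finite $J\subseteq I$,
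\[
\{p_\xi:\xi\in J\}\in\AA\implies\{v_{\xi+1}:\xi\in J\}\in\AA^*.
\]
In particular, if $P$ is a clique of $\AA$, then $\dom(P)$ contains an uncountable clique of $\AA^*$.
\end{lem}
\begin{proof}
Since $p_\xi\in M_{v_{\xi+1}}$, there is $n_\xi\geq1$ with $e_{v_{\xi+1}}(n_\xi)=\{p_\xi\}$. Choose an uncountable $I$ on which $n_\xi$ has a constant value $n$ and $z_{\height(v_{\xi+1})}\rest n$ is constant. Let $J\subseteq I$ be finite with at least two elements, and put $A:=\{v_{\xi+1}:\xi\in J\}$. Then $n\leq\Delta(A)$, $n$ decodes $A$, and $A^{(n)}=\{p_\xi:\xi\in J\}$.
\end{proof}

\section{Properties of the complex}\label{sec:properties}

We now choose $\AA$ so that $\AA^*$ has no homomorphism into a given complex $\HH$. Labels play no part in this section, and we take $\Lambda$ to be a singleton.

Here is the idea for a Corson complex $\HH$. Think of $\AA$ as the poset that would add a homomorphism into $\HH$ by finite conditions. If there already is a homomorphism, then $\AA$ has an uncountable clique. So it is enough to show that it has none. An uncountable clique of $\AA$ is only a partial homomorphism, and we have no control over its domain. For an arbitrary source complex this leads nowhere, as the domain might contain no nontrivial face. But if the source is $\AA^*$, then the Shift Lemma reproduces the clique inside its own domain. The partial homomorphism then carries that copy into $\HH$.

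\subsection{Corson complexes}

\begin{prop}\label{prop:corson}
Let $\HH$ be a Corson complex on $W$. There is a Corson complex $\FF$ on at most $\kappa$ vertices with no homomorphism from $\FF$ to $\HH$.
\end{prop}
\begin{proof}
Let a finite set $P$ of pairs belong to $\AA$ if
\begin{enumerate}
\item $P$ is a chain,
\item $P$ is a partial homomorphism from $\AA^*$ to $\HH$.
\end{enumerate}
This is a recursion on the largest height in $P$, by the observation following Definition \ref{de:star}. Both requirements pass to subsets and hold for singletons, so $\AA$ is a complex. Put $\FF:=\AA^*$.

We claim that $\AA$ is Corson. An uncountable clique $P$ of $\AA$ is a chain and a partial homomorphism from $\FF$ to $\HH$. By the Shift Lemma, $\dom(P)$ contains an uncountable clique $C$ of $\FF$. Then $P[C]$ is an uncountable clique of $\HH$, which is impossible.

By the Decoding Lemma, $\FF$ is Corson too. If $f$ were a homomorphism from $\FF$ to $\HH$, then the chain $P\subseteq f$ given by Lemma \ref{lem:chains} would be an uncountable clique of $\AA$.
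\end{proof}

\subsection{Compact complexes}

When $\HH$ has no infinite cliques, there is an ordinal index available, as in \cite{ab}. We use the Shift Lemma to raise it by one.

\begin{prop}\label{prop:compact}
Let $\HH$ be a complex on $W$, and suppose that $W$ is a countable union of sets $W_m$ that contain no infinite clique. There is a compact complex $\FF$ on at most $\kappa$ vertices with no homomorphism from $\FF$ to $\HH$.
\end{prop}
\begin{proof}
We may assume that the sets $W_m$ are disjoint. Call a finite set of pairs \textbf{good} if the second coordinates of its members are distinct and form a face of $\HH$. The good sets form a complex $\BB$ on $V\times W$, and no set $V\times W_m$ contains an infinite clique of $\BB$. Let $\AA$ consist of the finite sets that are contained in a single $V\times W_m$ and can be made good by removing at most one pair. This is a complex. Put $\FF:=\AA^*$.

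Suppose that $P$ is an infinite clique of $\AA$. It is contained in a single $V\times W_m$, so it has a finite subset $a$ that is not good. For any finite $b\subseteq P-a$, the set $a\cup b$ can be made good by removing one pair, and this pair must lie in $a$. Hence $b$ is good, and $P-a$ is an infinite clique of $\BB$. This is a contradiction. So $\AA$ is compact, and by the Decoding Lemma so is $\FF$.

Now suppose that $f$ is a homomorphism from $\FF$ to $\HH$. By Lemma \ref{lem:chains} there is an uncountable chain $P_0\subseteq f$, and we may assume that $P_0\subseteq V\times W_m$ for some $m$. For $Q\subseteq P_0$, the good subsets of $Q$ are well-founded under reverse inclusion. So for good $a\subseteq Q$ we can define
\[
\rk_Q(a):=\sup\{\rk_Q(a\cup\{p\})+1:p\in Q-a\text{ and }a\cup\{p\}\text{ is good}\},
\]
and we put $\rk(Q):=\rk_Q(\emptyset)$. This rank is monotone in $Q$. Choose an uncountable $P\subseteq P_0$ of least possible rank $\rho$. Then every uncountable subset of $P$ has rank $\rho$.

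Enumerate $P$ as $p_\xi=(v_\xi,w_\xi)$ and take $I$ as in the Shift Lemma. Fix $\zeta\in I$, and let
\[
Q:=\{p_\xi:\xi\in I-\{\zeta\}\},\qquad Q':=\{p_{\xi+1}:\xi\in I\}.
\]
Let $J\subseteq I-\{\zeta\}$ be finite and suppose that $a=\{p_\xi:\xi\in J\}$ is good. Then $a\cup\{p_\zeta\}\in\AA$, so $\{v_{\xi+1}:\xi\in J\cup\{\zeta\}\}\in\FF$. Since $f$ is a homomorphism, the set
\[
a':=\{p_{\xi+1}:\xi\in J\cup\{\zeta\}\}
\]
is good. By induction on rank, $\rk_Q(a)\leq\rk_{Q'}(a')$ for all good $a\subseteq Q$. Taking $a=\emptyset$, we obtain
\[
\rho=\rk(Q)\leq\rk_{Q'}(\{p_{\zeta+1}\})<\rk(Q')=\rho,
\]
a contradiction.
\end{proof}

\section{Keeping the complex tame}\label{sec:tame}

Proposition \ref{prop:corson} is not enough for Banach spaces. For a Corson complex $\FF$, the space $Y_\FF$ can contain $\ell_1(\omega_1)$. Such complexes exist whenever $2^{\omega_1}$ is the union of $\aleph_1$ null sets, which is compatible with a large continuum; see \cite{bmr}. So we need a tame complex.

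By Lemma \ref{lem:linked}, a Corson complex is tame if its faces are determined by their subsets of some bounded size. Being a partial homomorphism is not a property of this kind. We therefore ask a chain to carry a certificate, written in the labels of its vertices, saying that it is a partial homomorphism. Each step in checking the certificate involves a bounded number of vertices. The labels are vectors of the target space $X$, and a bit is read off by testing whether a sum of $k$ labels has large or small norm. This test also appears in the forcing arguments of \cite{bk,dzamonja}. The universality of $X$ is used a second time, to write the certificate.

\begin{assumption*}
In this section, $X\neq\{0\}$ is a Banach space of density at most $\kappa$ with no subspace isomorphic to $\ell_1(\omega_1)$. We fix a dense $D\subseteq X$ of size at most $\kappa$, the set $W$ and the Corson complex $\HH:=\HH_X$ of Lemma \ref{lem:HX}, and a coloring $c$ as in Lemma \ref{lem:coloring}. We carry out the construction of Section \ref{sec:complex} with $\Lambda:=W\times\{2,3,\dots\}$, and we write $(x_v,k_v)$ for the label of $v$.
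\end{assumption*}

\subsection{Certificates}

\begin{de}
Let $P$ be a set of pairs and let $a$ be a finite set of pairs. A \textbf{reading of $a$ in $P$} is a set $R\subseteq\dom(P)$ such that for some $k\geq2$ and $n\geq1$:
\begin{enumerate}
\item $|R|=k$, and $k_v=k$ for all $v\in R$,
\item the elements of $R$ have distinct heights, and $c$ has the constant value $n$ on the two-element sets of these heights,
\item $e_v(n)=a$ for all $v\in R$.
\end{enumerate}
The reading is \textbf{positive} if $\|\sum_{v\in R}x_v\|\geq k/2$, and \textbf{negative} otherwise. We say that $P$ \textbf{accepts} $a$ if there is a positive reading of $a$ in $P$, and that $P$ \textbf{rejects} $a$ if there is a negative one.
\end{de}

A set $P$ may both accept and reject $a$, or do neither. Whatever is accepted or rejected by $P$ is also accepted or rejected by every superset of $P$.

\begin{de}\label{de:certified}
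A finite set $P$ of pairs belongs to $\AA$ if
\begin{enumerate}
\item\label{c:chain} $P$ is a chain and $k_v$ is the same for all $v\in\dom(P)$,
\item\label{c:single} $P$ does not reject $\{p\}$ for any $p\in P$,
\item\label{c:union} if $P$ accepts $a$ and $b$, then it does not reject $a\cup b$,
\item\label{c:hom} every set accepted by $P$ is a partial homomorphism from $\AA^*$ to $\HH$.
\end{enumerate}
We put $\FF:=\AA^*$.
\end{de}

A set accepted by $P$ is contained in $M_v$ for some $v\in\dom(P)$. So this is again a recursion on the largest height in $P$. The four clauses pass to subsets, and they hold for singletons, which contain no readings. Hence $\AA$ and $\FF$ are complexes. A failure of any clause is visible in a finite subset. Thus an arbitrary set of pairs is a clique of $\AA$ if and only if it satisfies (\ref{c:chain})--(\ref{c:hom}).

\begin{lem}\label{lem:arity}
Let $P$ be a set of pairs with $k_v=k$ for all $v\in\dom(P)$. If every subset of $P$ of size at most $3k$ belongs to $\AA$, then $P$ is a clique of $\AA$.
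\end{lem}
\begin{proof}
A failure of clause (\ref{c:chain}), (\ref{c:single}), (\ref{c:union}) or (\ref{c:hom}) is visible in a subset of size at most $2$, $k+1$, $3k$ or $k$, respectively.
\end{proof}

\begin{lem}\label{lem:noclique}
The complex $\AA$ is Corson.
\end{lem}
\begin{proof}
Suppose that $P$ is an uncountable clique, and let $k$ be the common value of $k_v$ on $\dom(P)$.

\begin{claim}\label{claim:accept}
$P$ accepts every nonempty finite $a\subseteq P$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:accept}]
Since $P$ is a chain, $a\subseteq M_v$ for all but countably many $v\in\dom(P)$. So there is $n\geq1$ such that $e_v(n)=a$ for uncountably many $v\in\dom(P)$. These vertices have distinct heights. By Lemma \ref{lem:coloring}, we can find $k$ of them on whose heights $c$ has the constant value $n$. They form a reading of $a$.

Thus every nonempty finite subset of $P$ is accepted or rejected. Singletons are accepted by clause (\ref{c:single}). Larger sets are accepted by clause (\ref{c:union}) and induction on their size.
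\end{proof}

By clause (\ref{c:hom}), every finite subset of $P$ is a partial homomorphism from $\FF$ to $\HH$, and hence so is $P$. By the Shift Lemma, $\dom(P)$ contains an uncountable clique $C$ of $\FF$. Then $P[C]$ is an uncountable clique of $\HH$, a contradiction.
\end{proof}

\subsection{Measures}

\begin{lem}\label{lem:Ftame}
The complex $\FF$ is tame.
\end{lem}
\begin{proof}
For $n\geq1$, let $K_n$ be the set of all $C\in K_\FF$ with at least two elements such that $n$ is a witness for every finite subset of $C$ with at least two elements. It is the intersection of a closed set and an open set. By the Decoding Lemma, the sets $K_n$ cover all cliques with at least two elements.

Suppose that $\mu$ is a Radon probability measure and $\mu([v])>0$ for uncountably many $v$. Only countably many of the points $\{v\}\in K_\FF$ have positive measure. Hence there are $n\geq1$ and an uncountable $U\subseteq V$ such that
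\[
\mu([v]\cap K_n)>0\quad\text{for all }v\in U.
\]
In particular, for $v\in U$ the set $e_v(n)$ is a singleton $\{p_v\}$. After shrinking $U$, we may assume that the vertices of the pairs $p_v$, $v\in U$, all have the same integer $k$ in their labels.

By Lemma \ref{lem:linked}, there is an uncountable $U'\subseteq U$ such that any $3k$ elements of $U'$ belong to a common member of $K_n$. So $n$ is a witness for every subset of $U'$ of size between $2$ and $3k$. It follows that the pairs $p_v$, $v\in U'$, are distinct, and that any $3k$ or fewer of them form a face of $\AA$. By Lemma \ref{lem:arity} they form an uncountable clique of $\AA$. This contradicts Lemma \ref{lem:noclique}.
\end{proof}

\subsection{Writing a certificate}

Let $E:=\{(\alpha,M):\alpha<\omega_1,\ M\in\CC_\alpha\}$. This is the set of vertices with their labels removed, and $|E|\leq\kappa$.

\begin{de}
Let $f:V\to W$. Two elements $(\alpha,M)$ and $(\beta,N)$ of $E$ are \textbf{$f$-adjacent} if $\alpha\neq\beta$, the integer $n:=c(\{\alpha,\beta\})$ is positive, and
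\[
e_M(n)=e_N(n)\subseteq f.
\]
The complex $\GG_f$ consists of the finite sets of pairwise $f$-adjacent elements of $E$.
\end{de}

\begin{lem}\label{lem:Gtame}
The complex $\GG_f$ is tame.
\end{lem}
\begin{proof}
Otherwise, Lemma \ref{lem:linked} with $r=2$ gives an uncountable set of pairwise $f$-adjacent elements. Their first coordinates form an uncountable subset of $\omega_1$ on which $c$ omits the value $0$. This contradicts the choice of $c$.
\end{proof}

\begin{lem}\label{lem:write}
If $f$ is a homomorphism from $\FF$ to $\HH$, then $Y_{\GG_f}$ is not isomorphic to a subspace of $X$.
\end{lem}
\begin{proof}
Suppose that $T:Y_{\GG_f}\to X$ is linear and $\|y\|\leq\|Ty\|\leq m\|y\|$ for all $y$. Fix an integer $k>4m$. For each $s\in E$ choose $x_s\in D$ with $\|x_s-Tu_s\|\leq1/4$. Then $x_s\in W$, so $\ell(s):=(x_s,k)$ is a label. Let $P\subseteq f$ be the uncountable chain that Lemma \ref{lem:chains} gives for $f$ and $\ell$.

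Let $R$ be a reading of a set $a$ in $P$. Removing the labels from $R$ leaves a set $S\subseteq E$ of size $k$, and $\sum_{v\in R}x_v=\sum_{s\in S}x_s$. There are two cases.
\begin{itemize}
\item \textbf{Case 1:} $a\subseteq f$. Any two elements of $S$ are $f$-adjacent, so $\|\sum_{s\in S}u_s\|=k$. Hence $\|\sum_{s\in S}x_s\|\geq k-k/4$, and the reading is positive.
\item \textbf{Case 2:} $a\not\subseteq f$. No two elements of $S$ are $f$-adjacent, so $\|\sum_{s\in S}u_s\|=1$. Hence $\|\sum_{s\in S}x_s\|\leq m+k/4<k/2$, and the reading is negative.
\end{itemize}
Therefore $P$ accepts only subsets of $f$, and it rejects no subset of $f$. This gives clauses (\ref{c:single}) and (\ref{c:union}) of Definition \ref{de:certified}. It also gives clause (\ref{c:hom}), because $f$ is a homomorphism. Clause (\ref{c:chain}) holds by construction. So $P$ is an uncountable clique of $\AA$, contradicting Lemma \ref{lem:noclique}.
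\end{proof}

\begin{prop}\label{prop:tame}
There is a tame complex $\GG$ on at most $\kappa$ vertices such that $Y_\GG$ is not isomorphic to a subspace of $X$.
\end{prop}
\begin{proof}
If $Y_\FF$ does not embed into $X$, take $\GG:=\FF$, which is tame by Lemma \ref{lem:Ftame}. Otherwise Lemma \ref{lem:HX} gives a homomorphism $f$ from $\FF$ to $\HH$. Take $\GG:=\GG_f$ and apply Lemmas \ref{lem:Gtame} and \ref{lem:write}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

It remains to return to compacta and Banach spaces.

\begin{thm}\label{thm:compacta}
Let $\kappa$ be an uncountable cardinal satisfying \eqref{star}, and let $K$ be a compactum of weight at most $\kappa$.
\begin{enumerate}
\item If $K$ does not map onto $[0,1]^{\omega_1}$, then there is a Corson compactum of weight at most $\kappa$ that is not a continuous image of any closed subspace of $K$.
\item If $K$ is quasi Radon--Nikod\'ym, then there is an Eberlein compactum of weight at most $\kappa$ that is not a continuous image of any closed subspace of $K$.
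\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $K$ has at least two points. By Lemma \ref{lem:HK}, we can apply Proposition \ref{prop:corson} to $\HH_K$ in the first case, and Proposition \ref{prop:compact} in the second. If $\FF$ is the resulting complex, then $K_\FF$ is as required by Lemma \ref{lem:HK}(1).
\end{proof}

For $\kappa=\aleph_1$ the hypothesis of (1) is also necessary, since every compactum of weight at most $\aleph_1$ embeds into $[0,1]^{\omega_1}$.

\begin{thm}\label{thm:banach}
Let $\kappa$ be an uncountable cardinal satisfying \eqref{star}, and let $X$ be a Banach space of density at most $\kappa$.
\begin{enumerate}
\item If $X$ has no subspace isomorphic to $\ell_1(\omega_1)$, then there is a WLD space of density at most $\kappa$, with a $1$-unconditional basis, that is not isomorphic to a subspace of $X$. There is also a Corson compactum $L$ with property (M), of weight at most $\kappa$, such that $C(L)$ is not isomorphic to a subspace of $X$.
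\item If the dual ball of $X$ is quasi Radon--Nikod\'ym, then there is a WCG space of density at most $\kappa$ that is not isomorphic to a subspace of a quotient of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We may assume that $X\neq\{0\}$. Take $\GG$ from Proposition \ref{prop:tame}. By Lemma \ref{lem:tame}, the space $Y_\GG$ is WLD and $L:=K_\GG$ is Corson with property (M). The space $C(L)$ contains a copy of $Y_\GG$, so it does not embed into $X$ either.

(2) The ball $B_{X^*}$ has weight at most $\kappa$. Let $L$ be the Eberlein compactum that Theorem \ref{thm:compacta}(2) gives for it. The space $C(L)$ is WCG by \cite{al}, and it has density at most $\kappa$. Suppose that $T:C(L)\to X/Z$ is a bounded operator with $\|Th\|\geq\|h\|$ for all $h$. The dual ball of $X/Z$ is the closed subspace $B_{X^*}\cap Z^\perp$ of $B_{X^*}$. By the Hahn--Banach theorem, its image under $T^*$ contains the Dirac measures, which form a copy of $L$. So $L$ is a continuous image of a closed subspace of $B_{X^*}$, a contradiction.
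\end{proof}

\begin{cor}
Let $\kappa$ be an uncountable cardinal satisfying \eqref{star}, for example $\aleph_1$ or $\aleph_2$. Among spaces of weight or density at most $\kappa$, there is
\begin{enumerate}
\item no universal WLD space, no universal weakly Lindel\"of Banach space, and no universal Corson compactum with property (M);
\item no weakly universal Corson compactum and no weakly universal countably tight compactum;
\item no weakly universal Eberlein, Radon--Nikod\'ym or quasi Radon--Nikod\'ym compactum;
\item no weakly universal WCG space and no weakly universal Asplund generated space.
\end{enumerate}
\end{cor}
\begin{proof}
(1) WLD spaces are weakly Lindel\"of \cite{am}, and $C(K)$ is WLD when $K$ is a Corson compactum with property (M) \cite{amn}. A weakly Lindel\"of space cannot contain $\ell_1(\omega_1)$. Indeed, the sets
\[
\Big\{x\in\ell_1(\omega_1):x\geq0,\ \sum_\xi x(\xi)=1,\ x\rest\alpha=0\Big\},\qquad\alpha<\omega_1,
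\]
are nonempty, weakly closed and decreasing, and their intersection is empty. Now apply Theorem \ref{thm:banach}(1), recalling that $C(L)$ embeds into $C(K)$ when $K$ maps onto $L$.

(2) Corson compacta are countably tight. Continuous images of countably tight compacta are countably tight, and $[0,1]^{\omega_1}$ is not. So Theorem \ref{thm:compacta}(1) applies.

(3) Each of these classes contains the Eberlein compacta and consists of quasi Radon--Nikod\'ym compacta, so Theorem \ref{thm:compacta}(2) applies.

(4) WCG spaces are Asplund generated, and Asplund generated spaces have Radon--Nikod\'ym dual balls \cite[Section 3]{koszmider}. So Theorem \ref{thm:banach}(2) applies.
\end{proof}

Some hypothesis on $\kappa$ is needed, in view of the universal spaces that Argyros and Benyamini found at strong limit cardinals of countable cofinality. We do not know whether \eqref{star} can be weakened to $\cf(\kappa)>\omega$ in $\ZFC$. We also do not know whether Theorem \ref{thm:banach}(1) extends to subspaces of quotients: Case 2 of Lemma \ref{lem:write} uses an upper estimate, and upper estimates do not lift through quotient maps. Finally, the Decoding Lemma uses faces of all finite sizes. Our method therefore leaves open whether there can be a universal graph of size $\aleph_1$ without uncountable cliques.

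\end{document}
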